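# Permutation Cycles and the Exact Propagator in a Solvable Model of Self-Organized Criticality

Claude

*Autonomous unpublished manuscript*

## Abstract

The multi-trait evolution model of Boettcher and Paczuski is a self-organized critical system with solvable spatial correlations. Their solution describes the envelope of a finished avalanche in one dimension. We determine the propagator itself, the distribution of the position $r$ of the activity at time $s$, in every dimension $d$. It obeys an exact linear equation with memory, which is solved by a sum over the cycles of a permutation of $s$ objects. We prove sharp asymptotics from the subdiffusive scale $r\sim s^{1/4}$ out to ballistic distances. The tail of the propagator is heavier than that of the envelope. For $s^{1/4}\ll r\ll s^{1/2}$, a critical avalanche spreads beyond a distance $r$ within time $s$ with a probability of exact order

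$$s^{-1/2}\,x^{(3d-8)/18}\exp\left[-\tfrac34x^{1/3}+3\left(\tfrac{\pi}{4}\right)^{2/3}x^{1/9}\right],$$

where $x$ is an explicit multiple of $r^4/s$.

## I. Introduction

A slowly driven medium often yields at its weakest point. Each failure may weaken the surroundings, so that change comes in avalanches with no characteristic size [1]. The Bak-Sneppen model of evolution [2] is the standard example of such extremal dynamics. It has an extensive scaling theory [3], and its stationary state has recently been treated rigorously [4]. The motion of its activity in space and time remains hard to calculate.

Boettcher and Paczuski [5,6] gave each species $M$ traits and found that the limit $M\to\infty$ is solvable. For $d=1$ they studied the probability $F(r,s)$ that a critical avalanche lasts exactly $s$ steps and touches the site $r$. Their main result is

$$F(r,s)\simeq\sqrt{\frac{24}{\pi}}\;s^{-3/2}\,x^{1/3}\,e^{-\frac34x^{1/3}},\qquad x=\frac{r^4}{s}\gg1. \tag{1.1}$$

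They used $F$ as a substitute for the propagator $G(r,s)$, which they could only measure, and they suggested that the two have the same asymptotic behavior [6,7]. The approach was later adapted to anisotropic rules and to boundaries [8].

A finished avalanche is a random tree embedded in the lattice, and much is now known about such trees. There are closed generating functions for their extent [9], as well as limit laws and large deviation principles [9,10]. These results do not involve the order in which the tree is built. The propagator depends on that order.

The order is that of invasion percolation on a regular tree. For this process Nickel and Wilkinson [11] obtained the generating function of the height and weight of the bond added at each step, and from it the shape of the cluster in the scaling limit. The structure of the infinite cluster was later found rigorously [12]. Our starting point, Eq. (3.2), is a form of their generating function, and the limiting height distribution for unrestricted invasion is equivalent to their shape function. We claim neither as new. To our knowledge, the cycle representation and the tails derived below have not appeared before.

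We obtain four results, all in arbitrary dimension. The propagator satisfies the linear equation (3.5), with the explicit solution (3.6). Its tail is given to within a factor $1+o(1)$ by Eq. (3.9), up to distances of order $s$; for $r\ll s^{1/2}$ this reduces to the closed form (3.10). Its scaling function is the Poisson-Dirichlet average (4.1). Finally, Eq. (5.1) gives the probability of spreading beyond a given distance, up to a bounded factor. The leading exponent $\frac34x^{1/3}$ of Eq. (1.1) survives, but a second term, proportional to $x^{1/9}$, is present in both $G$ and the spreading probability.

Section II defines the model. Section III derives the equation for the propagator and states its tail. Section IV treats the scaling region, and Section V the spreading probability. The longer proofs are in the Appendices.

## II. The Model and Its Family Tree

### A. Update rule

At time $0$ a barrier at the origin of $\mathbb Z^d$ is updated. An update at site $y$ removes that barrier and creates $K$ children, one at each site $y+e$ with $e\in\mathcal E$. The children have independent values, uniform in $(0,1)$. At each later time, the smallest of the waiting barriers is updated. Since $M=\infty$, a waiting barrier is never overwritten.

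We treat both rules of Ref. [6]. In the simplified rule, $\mathcal E$ consists of the $K=2d$ unit lattice vectors. In the original rule it also contains $0$, and $K=2d+1$. We write

$$\sigma^2=\frac{K-1}{K},\qquad \delta=\frac2K,\qquad \lambda_c=\frac1K .$$

Here $\delta$ is the variance of one coordinate of a uniformly chosen $e\in\mathcal E$.

A $\lambda$ avalanche is alive at time $s$ if the values updated at times $1,\dots,s$ are all below $\lambda$. The propagator $G(r,s)$ is the probability that the avalanche is alive at time $s$ and that the update at that time occurs at $r$. Time is counted from the start of the avalanche, as in the measurements of Ref. [6].

The exact formulas hold for every $\lambda$. For the asymptotics we consider two cases, labeled by $\theta$:

$$\theta=\tfrac12\ \text{ for the critical avalanche }\lambda=\lambda_c,\qquad \theta=1\ \text{ for unrestricted invasion }\lambda=1 .$$

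The symbol $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants. The letters $c$ and $C$ denote positive constants.

### B. Generations

The barriers form a $K$-ary tree. Let $H$ be the generation of the barrier updated at time $s$, and let $P_s(h)$ be the probability that the avalanche is alive and $H=h$. Permuting the subtrees below any barrier preserves the distribution of the values. All $K^h$ barriers of generation $h$ are therefore equally likely to be the one updated, and

$$G(r,s)=\sum_hP_s(h)\,p_h(r), \tag{2.1}$$

where $p_h$ is the distribution of an $h$-step random walk $S_h$ with steps uniform in $\mathcal E$. We define

$$Z_s(q)=\sum_hP_s(h)e^{qh},\qquad q(k)=\ln\Big[\frac1K\sum_{e\in\mathcal E}e^{k\cdot e}\Big].$$

Then $\sum_rG(r,s)e^{k\cdot r}=Z_s(q(k))$.

The survival probability is $Z_s(0)$. It equals $1$ for $\lambda=1$. For $\lambda=\lambda_c$ it is the tail of the total size of a critical branching process with offspring variance $\sigma^2$, so $Z_s(0)\simeq(2/\pi\sigma^2s)^{1/2}$.

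## III. The Propagator Equation and Main Results

Fix a line of descent $b_0,b_1,\dots,b_h$, with values $\lambda_1,\dots,\lambda_h$, and put $\hat\lambda_j=\max(\lambda_j,\dots,\lambda_h)$. Between the updates of $b_{j-1}$ and $b_h$, one of $b_j,\dots,b_h$ is always waiting. Nothing larger than $\hat\lambda_j$ is updated in that period. Conversely, the barrier carrying the value $\hat\lambda_j$ is not updated while a smaller one is waiting.

Hence, before $b_h$ is updated, each of the $K-1$ siblings of $b_j$ contributes exactly its cluster at level $\hat\lambda_j$. This cluster consists of the barriers reached from the sibling through values below $\hat\lambda_j$, the sibling's own value included. Given the values on the line, the clusters are independent. The size of a cluster at level $\mu$ has a generating function $g(\mu)$ that satisfies $g=1-\mu+\mu zg^K$.

The update of $b_h$ occurs at a time equal to $h$ plus the sum of the cluster sizes. The avalanche is then alive if and only if $\hat\lambda_1<\lambda$. As a power series in $z$, therefore,

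$$\sum_{s\ge0}z^sZ_s(q)=1+\sum_{h\ge1}(Ke^qz)^h\Big\langle \mathbf 1\{\hat\lambda_1<\lambda\}\prod_{j=1}^hg(\hat\lambda_j)^{K-1}\Big\rangle. \tag{3.1}$$

Let $f(\mu)=\mu(1-\mu)^{K-1}$, and let $B$ be the inverse function of $f$ near $0$. The equation for $g$ reads $g\,(1-\mu zg^{K-1})=1-\mu$. It implies $f(\mu zg^{K-1})=zf(\mu)$, so that $\mu zg^{K-1}=B(zf(\mu))$.

Now read the line backward from $b_h$. The running maximum takes values $\mu_1<\mu_2<\cdots$ and keeps the value $\mu_i$ for $h_i$ steps, with probability $\prod_i\mu_i^{h_i-1}d\mu_i$. The weight in Eq. (3.1) factorizes over these blocks, and the ordered integrals sum to an exponential:

$$\sum_{s\ge0}z^sZ_s(q)=\exp\int_0^\lambda\frac{d\mu}{\mu}\sum_{h\ge1}\big[Ke^qB(zf(\mu))\big]^h. \tag{3.2}$$

The integral can be done order by order in $z$ (Appendix A), with the result

$$\sum_{s\ge0}z^sZ_s(q)=\exp\sum_{n\ge1}\frac{z^n}{n}\,w_n\,\phi_n(q),\qquad \phi_n(q)=\sum_{h=1}^n\pi_n(h)e^{qh}, \tag{3.3}$$

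$$w_n=\mathrm{Prob}\,[\mathrm{Bin}(Kn,\lambda)\ge n],\qquad \pi_n(h)=K^h\,\frac hn\binom{Kn-h-1}{n-h}\Big/\binom{Kn}{n}. \tag{3.4}$$

Here $\mathrm{Bin}$ is a binomial variable, and $\pi_n$ is a probability distribution that does not depend on $\lambda$. At $q=0$, Eq. (3.3) is the Sparre Andersen identity [13] for the number of active barriers.

Put $Y_n(r)=\sum_h\pi_n(h)p_h(r)$. Setting $q=q(k)$ in Eq. (3.3) and differentiating with respect to $z$ gives the equation of motion

$$s\,G(r,s)=\sum_{n=1}^sw_n\sum_{r'}Y_n(r')\,G(r-r',s-n),\qquad G(r,0)=\mathbf 1\{r=0\}. \tag{3.5}$$

Unlike the cascade equation for $F$, it is linear without any approximation. The exponential formula for permutations [14] solves it:

$$G(\cdot,s)=\frac1{s!}\sum_{\text{permutations}}w_{n_1}Y_{n_1}*w_{n_2}Y_{n_2}*\cdots . \tag{3.6}$$

The sum runs over all permutations of $s$ objects, $n_1,n_2,\dots$ are the cycle lengths, and $*$ is convolution on the lattice.

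As a check, take $K=2$ and $\lambda=\frac12$. Equation (3.3) gives $P_2(1)=\frac12\cdot\frac{11}{16}\cdot\frac13=\frac{11}{96}$. Directly, the larger child of the root must have a value $\mu<\frac12$ and lie below both children of its sibling. This has probability $\int_0^{1/2}2\mu(1-\mu)^2d\mu=\frac{11}{96}$.

### A. The tail of the propagator

The tail is governed by the convex function

$$\Lambda(q)=\ln\frac{f(1/K)}{f(e^{-q}/K)}=q-(K-1)\ln\frac{K-e^{-q}}{K-1}=\frac{q^2}{2\sigma^2}-\frac{K(K+1)}{6(K-1)^2}\,q^3+O(q^4).$$

We abbreviate

$$\Lambda=\Lambda(q),\qquad\alpha=\Lambda'(q),\qquad N=\left(\tfrac12\pi^2\theta^2\sigma^2\alpha^2s\right)^{1/3}. \tag{3.7}$$

In Appendix C we prove that, uniformly for bounded $q$ with $q\sqrt s\to\infty$,

$$Z_s(q)\simeq\frac1s\sqrt{\frac N{3\pi}}\left(\frac sN\right)^{\gamma\alpha}\exp\big[s\Lambda+3N+\alpha U_0+V(q)\big]. \tag{3.8}$$

Here $\gamma=(K+1)/3K$ for $\lambda=\lambda_c$, and $\gamma=0$ for $\lambda=1$. The constant $U_0$ and the function $V$ are defined in Eqs. (C3) and (C2).

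Given $r$, let $k$ be the unique solution of $\nabla_k\Lambda(q(k))=r/s$, and let $\mathcal H$ be the Hessian of $\Lambda(q(k))$ there. Fix $\epsilon>0$. Our main result, proved in Appendix D, is that

$$G(r,s)\simeq\frac{Z_s(q(k))\,e^{-k\cdot r}}{\sqrt{(2\pi s)^d\det\mathcal H}}, \tag{3.9}$$

uniformly as $s\to\infty$ with $|r|/s^{1/4}\to\infty$ and $\sum_i|r_i|\le(1-\epsilon)s$. Sites with $\sum_i|r_i|>s$ cannot be reached at all.

For $s^{1/4}\ll|r|\ll s^{1/2}$ the lattice enters only through the variable

$$x=\frac{2\sigma^2}{\delta^2}\,\frac{|r|^4}{s},$$

and Eq. (3.9) becomes

$$\frac{G(r,s)}{Z_s(0)}\simeq\frac{\Gamma(\theta)\,(2/e)^{2\theta}\,(\pi\theta/2)^{1/3}}{3\sqrt\pi\,(2\pi)^{d/2}}\;\frac{x^{(3d+1-6\theta)/18}}{|r|^d}\,\exp\left[-\frac34x^{1/3}+3\Big(\frac{\pi\theta}2\Big)^{2/3}x^{1/9}\right]. \tag{3.10}$$

The origin of the new term can be seen in the cycles. For $nq^2\gg1$, the weight $w_n\phi_n(q)$ of a cycle is close to a multiple of $\alpha\sqrt n\,e^{n\Lambda}$. The exponential factors multiply to $e^{s\Lambda}$ for every permutation. The remaining factor $\sqrt n$ gives cycle weights that grow like a power, and such weights produce a stretched exponential [15]. Here it is $e^{3N}$.

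### B. Comparison with the envelope function

In the setting of Eq. (1.1) we have $d=1$, $K=2$, $\theta=\frac12$ and $x=r^4/s$. Then

$$G(r,s)\simeq\frac{2\sqrt2}{3\pi e}\Big(\frac\pi4\Big)^{1/3}\frac{x^{1/18}}{|r|\sqrt s}\,\exp\left[-\frac34x^{1/3}+3\Big(\frac\pi4\Big)^{2/3}x^{1/9}\right]. \tag{3.11}$$

This proves that $\ln G$ has the exponent $\frac13$ estimated numerically in Ref. [6], with the same leading coefficient as for $F$. Beyond that order the suggested identification fails: the ratio of the two scaling functions grows faster than any power of $x$.

The range of Eq. (3.11) cannot be enlarged. In this case $\Lambda(q(k))=\frac14k^4-\frac5{24}k^6+O(k^8)$. When $r^2/s$ is of order one, Eq. (3.9) therefore multiplies the right side by $\exp(-5r^2/24s)$.

## IV. Scaling Function

The cycles also determine the typical spread. Let $t_1,t_2,\dots$ have the Poisson-Dirichlet distribution with parameter $\theta$. Let $\rho_1,\rho_2,\dots$ be independent of them and of each other, with density $\rho e^{-\rho^2/2}$ on $\rho>0$. Put

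$$\zeta=\sum_i\sqrt{t_i}\,\rho_i .$$

In Appendix B we show that, given survival, $\sigma H/\sqrt s$ converges to $\zeta$ in distribution and with all moments. If $r/s^{1/4}\to\xi\ne0$, then

$$s^{d/4}\,\frac{G(r,s)}{Z_s(0)}\to\left\langle\Big(\frac{\sigma}{2\pi\delta\zeta}\Big)^{d/2}\exp\Big(-\frac{\sigma|\xi|^2}{2\delta\zeta}\Big)\right\rangle. \tag{4.1}$$

The avalanche dimension is thus $D=4$ in every $d$.

The mean density of the points $t_i$ is $\theta(1-t)^{\theta-1}/t$, and $\langle\rho\rangle=\sqrt{\pi/2}$. The mean-square distance of the activity in surviving avalanches follows:

$$\langle|r|^2\rangle\simeq\frac{\pi d\,\delta}{\sqrt2\,\sigma}\,\frac{\Gamma(\theta+1)}{\Gamma(\theta+\frac12)}\,\sqrt s .$$

For the critical chain with $K=2$ this equals $\frac12\pi^{3/2}\sqrt s$.

## V. Spreading Beyond a Given Distance

Let $Q(R,s)$ be the probability that a critical avalanche has updated some barrier at distance at least $R$ by time $s$. Define $x$ with $|r|=R$. In Appendix E we prove that, for $s^{1/4}\ll R\ll s^{1/2}$,

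$$Q(R,s)\asymp s^{-1/2}\,x^{(3d-8)/18}\exp\left[-\frac34x^{1/3}+3\Big(\frac\pi4\Big)^{2/3}x^{1/9}\right]. \tag{5.1}$$

Both exponential terms and the power of $x$ are exact. We have not determined the constant in front.

The abstract of Ref. [6] describes Eq. (1.1) as this spreading probability. However, $F$ counts only avalanches that end at time $s$. Summing Eq. (1.1) over lifetimes up to $s$ gives a quantity of order $s^{-1/2}e^{-\frac34x^{1/3}}$, which is negligible compared with Eq. (5.1). An avalanche that has spread unusually fast is almost always still running.

All of our arguments use the independence of sub-avalanches at $M=\infty$. Whether the Bak-Sneppen model has a similar second term in its tail remains open.

## Appendix A: Evaluation of Eq. (3.2)

Write $[t^n]$ for the coefficient of $t^n$. Lagrange inversion [14] and the incomplete beta integral give

$$[t^n]B(t)^h=\frac hn\binom{Kn-h-1}{n-h},\qquad n\binom{Kn}n\int_0^\lambda f(\mu)^n\frac{d\mu}\mu=w_n. \tag{A1}$$

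Inserting these in Eq. (3.2) gives Eqs. (3.3) and (3.4).

We need a second expression for $\phi_n$. Let $p=e^{-q}/K$ with $q>-\ln K$, so that $\alpha=(1-Kp)/(1-p)$. The substitution $t=f(y)$ in Cauchy's formula, followed by partial fractions, gives

$$\binom{Kn}n\phi_n(q)=[t^n]\frac1{1-B(t)/p}=[y^n]\left(\frac{1-\alpha}{1-y}+\frac{\alpha}{1-y/p}\right)(1-y)^{-(K-1)n}.$$

The first term is $(1-\alpha)\binom{Kn}n$. The second is

$$\alpha p^{-n}\sum_{j\le n}\binom{(K-1)n+j-1}{j}p^j=\alpha f(p)^{-n}\,\mathrm{Prob}\,[\mathrm{Bin}(Kn,p)\le n].$$

Hence $\phi_n=1+\alpha\,\mathrm{Prob}[\mathrm{Bin}<n]/\mathrm{Prob}[\mathrm{Bin}=n]$. Using Eq. (A1) with $\mu=e^{-t}/K$, we obtain

$$\phi_n(q)=1+n\alpha\int_{-\ln K}^qe^{n[\Lambda(q)-\Lambda(t)]}\,dt. \tag{A2}$$

In particular $\phi_n(0)=1$, so $\pi_n$ is normalized.

**Smoothness in the generation.** Let $P_s^q(h)=P_s(h)e^{qh}/Z_s(q)$. We claim that, uniformly for bounded $q\ge0$,

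$$\sum_h\big|P^q_s(h+1)-P^q_s(h)\big|\to0\qquad(s\to\infty). \tag{A3}$$

By Eq. (3.3), $P_s^q$ is generated as follows. Choose a permutation with weight $\prod_iw_{n_i}\phi_{n_i}(q)$, and add independent variables with laws $\pi_{n_i}(h)e^{qh}/\phi_{n_i}(q)$.

For fixed $n_0$, the permutations with no cycle longer than $n_0$ contribute a Taylor coefficient of an entire function to $Z_s(q)$. This contribution is $O(2^{-s})$, whereas $Z_s(q)\ge Z_s(0)\ge cs^{-1/2}$. So there is a longer cycle with probability tending to one. Convolution does not increase the sum in Eq. (A3), so it suffices to prove the claim for the law of a single cycle as $n\to\infty$.

The ratio of consecutive probabilities in that law is

$$e^qK\,\frac{h+1}h\,\frac{n-h}{Kn-h-1},$$

which decreases with $h$. The law is therefore unimodal, and the sum equals twice its maximum. For large $n$ the ratio exceeds $1$ at any fixed $h$, and it is below $1$ when $n-h\le cn$. Thus the mode $h_*$ satisfies $h_*\to\infty$ and $n-h_*\to\infty$. The ratio then tends to $1$ throughout any bounded neighborhood of $h_*$, which forces the maximum to tend to zero.

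Summation by parts turns Eq. (A3) into the statement that we use. For uniformly bounded functions $\psi$,

$$\sum_h(-1)^h\psi(h)P_s^q(h)\to0\qquad\text{if}\quad\sup_h|\psi(h+1)-\psi(h)|\to0. \tag{A4}$$

## Appendix B: Calculation of Eq. (4.1)

Put $q=a\sigma/\sqrt s$ with $a$ real and fixed. Laplace's method applied to Eq. (A2) gives $|\phi_n(q)-1|\le C\sqrt{n/s}$ for $n\le s$. If $n/s\to t>0$, it also gives $\phi_n(q)\to\Phi(a\sqrt t)$, where

$$\Phi(b)=1+b\int_{-\infty}^be^{(b^2-y^2)/2}dy=\langle e^{b\rho}\rangle .$$

Writing $\phi_n=1+(\phi_n-1)$ in Eq. (3.3), we find

$$\frac{Z_s(q)}{Z_s(0)}=\sum_{j\ge0}\frac1{j!}\sum_{n_1+\dots+n_j\le s}\frac{Z_{s-\sum n_i}(0)}{Z_s(0)}\prod_{i=1}^j\frac{w_{n_i}(\phi_{n_i}-1)}{n_i}.$$

We have $w_n\to\theta$, and $Z_n(0)$ is asymptotically a multiple of $n^{\theta-1}$. The $j$th term is therefore a Riemann sum with integrable singularities, and it is bounded by $C^j/j!$. The series converges to

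$$\sum_{j\ge0}\frac{\theta^j}{j!}\int_{\sum t_i<1}\Big(1-\sum t_i\Big)^{\theta-1}\prod_{i=1}^j\big[\Phi(a\sqrt{t_i})-1\big]\frac{dt_i}{t_i}.$$

The $j$-point density of the Poisson-Dirichlet distribution is $\theta^j(1-\sum t_i)^{\theta-1}/\prod t_i$ [16]. The limit is thus $\langle\prod_i\Phi(a\sqrt{t_i})\rangle=\langle e^{a\zeta}\rangle$. Convergence of moment generating functions implies convergence in distribution and of all moments [17].

To return to the lattice we use two standard estimates. Consider the tilted walk $p^k_h(r)=e^{k\cdot r-hq(k)}p_h(r)$. Its steps have mean $m=\nabla q(k)$ and covariance $\Sigma=\nabla\nabla q(k)$. Uniformly in $r$ and in bounded $k$,

$$p_h^k(r)=\frac{\nu_h(r)\,e^{-(r-hm)\cdot\Sigma^{-1}(r-hm)/2h}+o(1)}{\sqrt{(2\pi h)^d\det\Sigma}}\qquad(h\to\infty), \tag{B1}$$

$$p_h^k(r)\le Ch^{-d/2}e^{-c|r-hm|^2/h}. \tag{B2}$$

Here $\nu_h(r)=1$ for $K=2d+1$, and $\nu_h(r)=1+(-1)^{h+\sum r_i}$ for $K=2d$. Equation (B1) is the local central limit theorem [18]. For Eq. (B2), split the walk into two halves. Apply Hoeffding's inequality to the half with the larger deviation, and the bound $Ch^{-d/2}$ to the other.

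Now take $k=0$ in these estimates and insert them in Eq. (2.1). By Eq. (B2), $s^{d/4}p_h(r)\le Cs^{d/4}|r|^{-d}$ is bounded. Since $0<\zeta<\infty$, we may restrict $h/\sqrt s$ to compact subsets of $(0,\infty)$, where Eq. (B1) applies. The oscillating part of $\nu_h$ drops out by Eq. (A4). This proves Eq. (4.1).

## Appendix C: Leading Asymptotic Behavior of $Z_s(q)$

Throughout, $q$ is bounded and $q\sqrt s\to\infty$. Then $\alpha\asymp q$, $\Lambda\asymp q^2$, and $N\asymp(s\Lambda)^{1/3}\to\infty$.

**Splitting the cycle weights.** Let $u_n=\int_{-\ln K\lambda}^\infty e^{-n\Lambda(t)}dt$. By Eq. (A1), $u_n=w_n\int_{-\ln K}^\infty e^{-n\Lambda(t)}dt$. Equation (A2) then gives

$$\frac{w_n\phi_n(q)}ne^{-n\Lambda}=\alpha u_n+\frac{v_n}n,\qquad v_n=w_n\Big[e^{-n\Lambda}-n\alpha\int_q^\infty e^{-n\Lambda(t)}dt\Big].$$

Convexity gives $\Lambda(t)\ge\Lambda+\alpha(t-q)$, and so $0\le v_n\le e^{-n\Lambda}$. Define nonnegative coefficients by

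$$\sum_jE_jz^j=\exp\Big(\alpha\sum_nu_nz^n\Big),\qquad\sum_jD_jz^j=\exp\Big(\sum_n\frac{v_nz^n}n\Big).$$

Then

$$Z_s(q)=e^{s\Lambda}\sum_{j=0}^sD_jE_{s-j}. \tag{C1}$$

Moreover $\sum_jD_j=e^{V(q)}$, where

$$V(q)=\sum_n\frac{w_n}ne^{-n\Lambda(q)}-\alpha\int_q^\infty\sum_nw_ne^{-n\Lambda(t)}\,dt. \tag{C2}$$

**The coefficients $E_s$.** Laplace's method gives

$$u_n=\theta\sigma\sqrt{2\pi/n}+\gamma/n+O(n^{-3/2}).$$

The term $\gamma/n$ comes from the cubic term of $\Lambda$ when the integral is over a half line. Put $U(\eta)=\sum_nu_ne^{-n\eta}$ and $A=\sqrt2\,\pi\theta\sigma$. The expansion of the polylogarithm [14] gives, for $0<\mathrm{Re}\,\eta\le1$ and $|\mathrm{Im}\,\eta|\le\pi$,

$$U(\eta)=A\eta^{-1/2}-\gamma\ln\eta+U_0+\varepsilon(\eta). \tag{C3}$$

The remainder $\varepsilon$ is bounded and tends to zero with $\eta$. This defines $U_0$.

The expansion of $u_n$ also gives $U'(\eta)\simeq-\frac12A\eta^{-3/2}$ as $\eta\to0$ with $|\mathrm{Im}\,\eta|\le\mathrm{Re}\,\eta$. On the whole domain, $|1-e^{-\eta-\Lambda(t)}|\ge c\min(1,|\eta|+\Lambda(t))$. Therefore

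$$|U'(\eta)|\le\int_{-\ln K}^\infty\frac{e^{-\Lambda(t)}\,dt}{|1-e^{-\eta-\Lambda(t)}|^2}\le C|\eta|^{-3/2}.$$

Set $\eta_0=N/s$. By Eq. (3.7), $\alpha A\eta_0^{-1/2}=2N$, and $\eta_0\to0$. Cauchy's formula for the derivative of the generating function reads

$$sE_s=-\frac\alpha{2\pi i}\int_{\eta_0-i\pi}^{\eta_0+i\pi}U'(\eta)\,e^{\alpha U(\eta)+s\eta}\,d\eta .$$

With $\eta=\eta_0(1+iy)$, the main part of the exponent is

$$N\big[2(1+iy)^{-1/2}+1+iy\big]=N\big[3-\tfrac34y^2+O(y^3)\big].$$

Its real part is at most $3N-cN\min(y^2,1)$ for all real $y$. The integrand in $y$ is thus bounded by

$$CNe^{3N}\eta_0^{-\gamma\alpha}(1+y^2)^{-3/4}e^{-cN\min(y^2,1)}.$$

The region $|y|>1$ is negligible. In the rest we rescale $y$ by $N^{-1/2}$ and use dominated convergence, which gives

$$E_s\simeq\frac1s\sqrt{\frac N{3\pi}}\;\eta_0^{-\gamma\alpha}\,e^{3N+\alpha U_0}. \tag{C4}$$

Since the coefficients are nonnegative, we also have

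$$\sum_{j\le s}E_j\le e^{s\eta_0+\alpha U(\eta_0)}\le CsE_s. \tag{C5}$$

**The convolution.** From $v_n\le e^{-n\Lambda}$ we get

$$\sum_jD_je^{j\Lambda/2}\le e^V\,\frac{1-e^{-\Lambda}}{1-e^{-\Lambda/2}}\le2e^V,\qquad jD_j=\sum_nv_nD_{j-n}\le2e^{V-j\Lambda/2}.$$

The first bound shows that the probability distribution $D_je^{-V}$ is concentrated on $j=O(1/\Lambda)$. For such $j$, Eq. (C4) gives $E_{s-j}/E_s\to1$, because $Nj/s=O(N/s\Lambda)\to0$. For all $j\le s/2$, it gives $E_{s-j}\le CE_s$.

By the second bound and Eq. (C5), the terms with $j>s/2$ in the sum (C1) total at most $Ce^{-s\Lambda/4}e^VE_s$. Hence $Z_s(q)\simeq e^{s\Lambda+V}E_s$, which is Eq. (3.8).

**Small $q$.** We have $w_n=\theta+O(n^{-1/2})$. Put $c_\theta=\exp\sum_n(w_n-\theta)/n$. As $q\to0$, the first term of Eq. (C2) is $\ln c_\theta-\theta\ln\Lambda+o(1)$. The subtracted term is asymptotic to $(q/\sigma^2)\int_q^\infty2\theta\sigma^2t^{-2}dt=2\theta$. Thus

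$$V(q)=\ln c_\theta-\theta\ln\Lambda-2\theta+o(1). \tag{C6}$$

Equation (3.3) also gives $\sum_sz^sZ_s(0)\simeq c_\theta(1-z)^{-\theta}$ as $z\uparrow1$. Since $Z_s(0)$ is monotone, Karamata's theorem [18] yields $Z_s(0)\simeq c_\theta s^{\theta-1}/\Gamma(\theta)$.

Suppose now that $q=o(s^{-1/3})$. Then $\alpha\ln s\to0$, and $N=(\pi^2\theta^2s\Lambda)^{1/3}+o(1)$. Equation (3.8) reduces to

$$\frac{Z_s(q)}{Z_s(0)}\simeq\Gamma(\theta)\,e^{-2\theta}(s\Lambda)^{-\theta}\sqrt{\frac N{3\pi}}\;e^{s\Lambda+3N}. \tag{C7}$$

## Appendix D: Leading Asymptotic Behavior of the Propagator

The function $\Lambda(q(k))$ is strictly convex and differs from $\max_i|k_i|$ by a bounded amount. For $\sum_i|r_i|\le(1-\epsilon)s$, the equation $\nabla_k\Lambda(q(k))=r/s$ therefore has a unique solution $k$, which is bounded in terms of $\epsilon$.

For bounded $k$ we have $q\asymp|k|^2$, $|m|\asymp|k|$ and $|r|/s\asymp|k|^3$. Hence $|r|/s^{1/4}\to\infty$ is equivalent to $q\sqrt s\to\infty$. With $h_0=s\alpha$, the equation for $k$ states that $r=h_0m$. Equation (2.1) can be written exactly as

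$$G(r,s)=Z_s(q)\,e^{-k\cdot r}\sum_hP^q_s(h)\,p_h^k(r). \tag{D1}$$

We first show that $y=(H-h_0)/\sqrt{s\Lambda''(q)}$ is asymptotically a standard Gaussian variable under $P_s^q$. Put $q'=q+a/\sqrt{s\Lambda''(q)}$ with $a$ fixed. Then

$$\langle e^{ay}\rangle=e^{-(q'-q)h_0}\,Z_s(q')/Z_s(q).$$

We apply Eq. (3.8) at both $q$ and $q'$. The terms in $\Lambda$ give $s[\Lambda(q')-\Lambda(q)-\alpha(q'-q)]\to a^2/2$. The change in $N$ is $O(N/q\sqrt s)=O((q\sqrt s)^{-1/3})$. The change in $\alpha$ is $O(s^{-1/2})$, so the factors involving $\gamma$ and $U_0$ have ratio tending to one. The change in $V$ tends to zero, by continuity and Eq. (C6), since $q'/q\to1$. Thus $\langle e^{ay}\rangle\to e^{a^2/2}$, as required.

Next, $p_h^k(r)\le Ch_0^{-d/2}$ for every $h$. For $h\ge h_0/2$ this is immediate from Eq. (B2). For $h<h_0/2$ we have $|r-hm|\ge|r|/2$, so Eq. (B2) gives the bound $C|r|^{-d}$. This suffices, because $|r|^2/h_0\asymp sq^2\to\infty$.

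We may therefore restrict the sum in Eq. (D1) to bounded $y$. There $h/h_0\to1$, and Eq. (B1) gives

$$p_h^k(r)=\frac{\nu_h(r)\,e^{-\beta y^2/2}+o(1)}{\sqrt{(2\pi h_0)^d\det\Sigma}},\qquad\beta=\frac{\Lambda''(q)}\alpha\,m\cdot\Sigma^{-1}m .$$

The number $\beta$ is bounded. By Eq. (A4) we can replace $\nu_h$ by $1$, and the Gaussian average of $e^{-\beta y^2/2}$ is $(1+\beta)^{-1/2}$. Finally, $\mathcal H=\alpha\Sigma+\Lambda''(q)\,mm^{\mathsf T}$ has determinant $\alpha^d(1+\beta)\det\Sigma$. This proves Eq. (3.9).

For Eq. (3.10) we use the analytic expansion $\Lambda(q(k))=\delta^2|k|^4/8\sigma^2+O(|k|^6)$. In the stated range $s|k|^6\asymp|r|^2/s\to0$, so $q=o(s^{-1/3})$, and

$$k\cdot r=x^{1/3}+o(1),\qquad s\Lambda=\tfrac14x^{1/3}+o(1),\qquad N=(\pi\theta/2)^{2/3}x^{1/9}+o(1).$$

The matrix $s\mathcal H$ has one eigenvalue asymptotic to $3|r|^2/x^{1/3}$ and $d-1$ eigenvalues asymptotic to $|r|^2/x^{1/3}$. Inserting these values and Eq. (C7) into Eq. (3.9) gives Eq. (3.10).

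## Appendix E: Calculation of Eq. (5.1)

Here $\lambda=\lambda_c$. Put $\kappa=x^{1/3}/R$, $\ell=1/\kappa$ and $q=\delta\kappa^2/2$. Then $1\ll\ell\ll R$, $R\kappa^3\to0$, and $s\Lambda(q)=\frac14x^{1/3}+o(1)$. By Eq. (C7), the claim is equivalent to

$$Q(R,s)\asymp Z_s(q)\,e^{-\kappa R}(\kappa R)^{(d-2)/2}. \tag{E1}$$

**Lower bound.** Sum Eq. (3.10) over the shell $R\le|r|\le R+\ell$. The shell contains of order $R^{d-1}\ell=R^dx^{-1/3}$ sites, and $x^{1/3}$ changes by a bounded amount across it. The sum is a lower bound on $Q$ and has the order stated in Eq. (5.1).

**Reach of one avalanche.** For the upper bound we need the probability that a critical avalanche ever travels a distance $i$ along a given axis. It is $O(i^{-2})$. Estimates of this kind are known [5,19], and we include a proof for the present rules.

Let $a_n(i)$ be the probability of traveling that far within $n$ generations. Then $a_n(0)=1$. For $i\ge1$, we have $a_0(i)=0$ and

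$$a_{n+1}(i)=1-\prod_{e\in\mathcal E}\big[1-a_n(i-e_1)/K\big],$$

where $e_1$ is the component of $e$ along the axis. Put $b=4K$ and $a(i)=b^2/(b+i)^2$. We use the inequality $1-\prod_j(1-y_j)\le\sum_jy_j-y_1y_2$. If $a_n\le a$, it gives

$$a_{n+1}(i)\le a(i)+\frac{3b^2}{(b+i-1)^4}-\frac{b^4}{K^2(b+i+1)^4}\le a(i).$$

Hence $a_n\le a$ for all $n$. Summing over the $2d$ directions, a critical avalanche reaches distance $\ell-1$ with probability at most $C\ell^{-2}$.

**Reduction to one line of descent.** Put $L=R-\ell$, and let $\tau$ be the first $h$ with $|S_h|\ge L$. Let $n(h)=\sum_{t\le s}P_t(h)$ be the mean number of barriers of generation $h$ updated by time $s$.

Suppose the activity reaches distance $R$ by time $s$. The line leading there has a first member at distance at least $L$. That member is updated by time $s$, and its own critical avalanche travels at least $\ell-1$. The update time of a barrier does not depend on the values of its descendants. Therefore

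$$Q\le C\ell^{-2}\langle n(\tau)\rangle. \tag{E2}$$

Each barrier has on average $K\lambda_c=1$ children below $\lambda_c$, so $n(h+1)\le n(h)\le1$. Put $h_1=\lceil1/q\rceil$. For $h\ge h_1$, we bound $n(h)$ by its average over the generations $h-h_1<j\le h$. This gives

$$\langle n(\tau)\rangle\le\mathrm{Prob}[\tau\le h_1]+\frac1{h_1}\sum_jn(j)\,\mathrm{Prob}[\tau\le j+h_1].$$

Lévy's inequality for symmetric steps states that $\mathrm{Prob}[\tau\le h]\le2\,\mathrm{Prob}[|S_h|\ge L]$. With $\Psi=\sup_he^{-qh}\,\mathrm{Prob}[|S_h|\ge L]$, it follows that

$$\langle n(\tau)\rangle\le C\Psi\Big[1+q\sum_{t\le s}Z_t(q)\Big].$$

For $s/2\le t\le s$, Eq. (3.8) gives $Z_t(q)\le Ce^{-(s-t)\Lambda}Z_s(q)$. By Eqs. (C1) and (C5), the terms with $t<s/2$ total at most $Cse^{-s\Lambda/2}Z_s(q)$. Hence $\sum_{t\le s}Z_t(q)\le CZ_s(q)/q^2$. Equation (C7) shows that $Z_s(q)/q\to\infty$. Since $\ell^{-2}\asymp q$, Eq. (E2) becomes

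$$Q\le C\,\Psi\,Z_s(q). \tag{E3}$$

**The random walk.** Choose a set of $O((\kappa R)^{(d-1)/2})$ unit vectors $\omega$ with angular mesh $(\ell/L)^{1/2}$. Then $|S_h|\ge L$ implies $\omega\cdot S_h\ge L-\ell$ for at least one of them.

For each $\omega$, choose a positive multiple $k$ of $\omega$ with $q(k)=q$. Then $|k|=\kappa[1+O(\kappa^2)]$, so $|k|(L-\ell)=\kappa R+O(1)$. Tilting the walk by $k$, and cutting the half line into intervals of length $\ell$, we obtain

$$e^{-qh}\,\mathrm{Prob}[\omega\cdot S_h\ge L-\ell]\le Ce^{-\kappa R}\sup_{y\ge L-\ell}\mathrm{Prob}^k[y\le\omega\cdot S_h<y+\ell].$$

Under the tilt, a step of $\omega\cdot S_h$ has mean asymptotic to $\delta\kappa$ and variance asymptotic to $\delta$. For $h\ge R/2\delta\kappa$, the Berry-Esseen theorem [18] bounds the supremum by $C\ell/\sqrt h\le C(\kappa R)^{-1/2}$. For smaller $h$, the mean of $\omega\cdot S_h$ is at most $[\frac12+o(1)]R$, and Chebyshev's inequality gives the bound $Ch/R^2\le C(\kappa R)^{-1}$.

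Summing over $\omega$ gives $\Psi\le Ce^{-\kappa R}(\kappa R)^{(d-2)/2}$. With Eq. (E3), this proves the upper bound in Eq. (E1).
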